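\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\let\leq\leqslant
\let\geq\geqslant

\title[Manin's conjecture and principal parts]
{Principal parts and Manin's conjecture for Bourqui's intrinsic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bourqui's theorem that Manin's conjecture holds for
a family of intrinsic quadrics over a global field of positive
characteristic. The height zeta function is read off from one Euler product
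with values in a finite-dimensional group algebra, and the Riemann--Roch
theorem locates its poles. The same argument handles the sextic del Pezzo
surface of type $A_2$.
\end{abstract}

\maketitle

This note gives a short proof of the following theorem of Bourqui
\cite{Bou11}. It concerns smooth projective varieties $X_n$ of dimension
$n-1$, defined in \S\ref{ss:geom}, whose Cox ring is
$k[s_0,\dots,s_n,t_1,\dots,t_n]/(s_1t_1+\dots+s_nt_n)$.
The precise statement, with the constant and the error term of \cite{Bou11},
is Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
Let $C$ be a smooth, projective, geometrically integral curve over a finite
field $k$, and let $n\geq 3$. The number of morphisms $C\to X_n$ of given
anticanonical degree, whose image lies in no coordinate divisor, grows as
Manin's conjecture predicts.
\end{thm}

The case $n=3$ goes back to \cite{Bou09}. Our proof also continues the height
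zeta function meromorphically beyond its circle of convergence. One more local
computation gives the second result of \cite{Bou11}.

\begin{thm}\label{thm:dP}
The same holds for the minimal resolution of the split del Pezzo surface of
degree $6$ with an $A_2$ singularity.
\end{thm}

The idea is as follows. The variety $X_n$ compactifies the vector space
$V=\{x_1+\dots+x_n=0\}$, and on $V$ the anticanonical height is
\[
\prod_v\max\bigl(1,\ |x_1|_v^{n-1},\dots,|x_n|_v^{n-1},\ |x_1\cdots x_n|_v\bigr).
\]
It depends only on the principal parts of $x$. These can be prescribed freely,
up to an obstruction in the finite group $A=V\otimes H^1(C,\cO_C)$. Counting
all families of principal parts together with their obstructions gives an
Euler product with values in $\bC[A]$. By Riemann--Roch, the simple poles at
almost any place contribute multiples of fixed idempotents of $\bC[A]$, so
this product can be compared directly with the zeta function of $C$. This
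replaces the M\"obius inversion on the universal torsor, the lemmas counting
sections and the decomposition of the dual effective cone used in
\cite{Bou11}. We use no result of that paper.

Several ingredients come from earlier work. Bourqui observed that $X_n$ is an
equivariant compactification of $V$, and suggested adapting the harmonic
analysis of Chambert-Loir and Tschinkel \cite{CT00,CT02} to function fields.
Alfaraj \cite{Alf25} has done so for compactifications with strict normal
crossings boundary, a class that contains the $X_n$; see \cite{Fai21} for a
motivic analogue. This is the approach closest to ours, and it is far more
general. From it we take the invariance of local heights under integral
translations and the extraction of one zeta factor for each boundary divisor.
In fact, applying the characters of $A$ to our Euler product would give the
terms of the Poisson formula. The gain here is that these terms are never
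separated, so there is no oscillatory integral to estimate, and that the
formula for the height replaces Denef's formula and the Lang--Weil bounds by
one elementary integral. Describing maps by their principal parts is a known
method in the topology of spaces of rational curves \cite{BHM99}. Averaging
over first-order contacts with the boundary is used over number fields in
\cite{TTT26}.

Section~\ref{s:prelim} fixes notation and recalls three standard facts.
Section~\ref{s:crit} contains the global argument, summarized in
Theorem~\ref{thm:crit}. Section~\ref{s:quad} describes $X_n$ and proves the
main result. Section~\ref{s:dP} serves only for Theorem~\ref{thm:dP}.

\section{Height zeta functions and principal parts}\label{s:prelim}

\subsection{Notation and the form of the conjecture}

Let $q=|k|$. Let $K$ be the function field of $C$, $g$ its genus and $h_C$ its
class number. A closed point $v$ of $C$ gives a normalized valuation $v$, a
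completion $K_v\supset\cO_v$, a uniformizer $\pi$ and a residue field
$\kappa_v$. In any formula involving $v$ we abbreviate
\[
Q=q^{\deg v},\qquad T=t^{\deg v}.
\]
The product $Z_C(u)=\prod_v(1-u^{\deg v})^{-1}$ converges absolutely for
$|u|<q^{-1}$. The function $(1-qu)Z_C(u)$ is holomorphic for $|u|<1$, and its
value at $q^{-1}$ is $\lambda=h_Cq^{1-g}/(q-1)$ \cite[Chapter 5]{Ros02}.

Let $X$ be a smooth projective $k$-variety whose Picard group has a basis
$F_0,\dots,F_n$ generating the effective cone. Assume that
$-K_X=\sum\rho_iF_i$ with $\rho_i\geq1$ and $\gcd(\rho_0,\dots,\rho_n)=1$. Put
\[
\Delta(t)=\prod_{i=0}^n\bigl(1-(qt)^{\rho_i}\bigr),\qquad
\gamma(X)=\lambda^{n+1}q^{(1-g)\dim X}
\prod_v(1-Q^{-1})^{n+1}\frac{|X(\kappa_v)|}{Q^{\dim X}}.
\]
Thus $1/\Delta(t)$ is the sum of $(qt)^{\langle y,-K_X\rangle}$ over the
lattice points $y$ of the dual of the effective cone.

For an open set $U\subset X$, the points of $U(K)$ are the morphisms $C\to X$
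whose image meets $U$. Let $N_U(d)$ be the number of those of anticanonical
degree $d$, and let $Z_U(t)=\sum_d N_U(d)t^d$. The conclusion proved in
\cite{Bou11} is that $Z_U-\gamma(X)/\Delta$ is ``$q^{-1}$-controlled at order
$n$''. By definition this means that, as $d\to\infty$,
\begin{equation}\label{eq:manin}
N_U(d)=\gamma(X)\,q^d\;
\#\Bigl\{y\in\bN^{n+1}:\sum_i\rho_iy_i=d\Bigr\}+O(d^{\,n-1}q^d).
\end{equation}

\begin{lem}\label{lem:cauchy}
If $\Delta Z_U$ is holomorphic on a disc $|t|<R$ with $R>q^{-1}$ and takes the
value $\gamma(X)$ at $q^{-1}$, then \eqref{eq:manin} holds.
\end{lem}

\begin{proof}
The zeros of $\Delta$ lie on the circle $|t|=q^{-1}$. As $\gcd(\rho_i)=1$,
only $t=q^{-1}$ has multiplicity $n+1$. So all poles of
$(\Delta Z_U-\gamma(X))/\Delta$ lie on this circle and have order at most $n$.
Subtract the polar parts and apply Cauchy's estimates.
\end{proof}

\subsection{Principal parts and the Riemann--Roch theorem}

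Let $V$ be a finite-dimensional $k$-vector space, and write
$V(R)=V\otimes_kR$. Let $P_v=V(K_v)/V(\cO_v)$ be the group of principal parts
at $v$, and let $A=V\otimes_k H^1(C,\cO_C)$, a group of order $q^{g\dim V}$.
The cohomology sequence of $0\to\cO_C\to K\to K/\cO_C\to0$ gives the exact
sequence
\begin{equation}\label{eq:ML}
0\longrightarrow V\longrightarrow V(K)\longrightarrow\bigoplus_vP_v
\overset{c}{\longrightarrow}A\longrightarrow0 .
\end{equation}
We say that a finite set $S\subset P_v$ is \emph{equidistributed} in a
subgroup $B\subset A$ if $c$ maps $S$ onto $B$ with fibres of equal size. For
a subspace $W\subset V$, let $S_v(W)=\pi^{-1}W(\cO_v)/W(\cO_v)$. This is a
subgroup of $P_v$ of order $Q^{\dim W}$.

\begin{lem}\label{lem:RR}
If $\deg v\geq2g-1$, then $S_v(W)$ is equidistributed in
$W\otimes H^1(C,\cO_C)$.
\end{lem}

\begin{proof}
The homomorphism $\pi^{-1}\cO_v/\cO_v\to H^1(C,\cO_C)$ has cokernel
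$H^1(C,\cO_C(v))$, which is zero by Riemann--Roch. Tensor with $W$.
\end{proof}

The next lemma is the classical count of points in affine space. It serves
only to discard subvarieties. For $x\in K^w$, let $(x)_\infty$ be the supremum
of the polar divisors of the coordinates, and put
$E_w(u)=\sum_{x\in K^w}u^{\deg(x)_\infty}$.

\begin{lem}\label{lem:affine}
For integers $\rho>w\geq0$, the function $(1-(qt)^\rho)E_w(t^\rho)$ is
holomorphic for $|t|<q^{-1+1/\rho}$.
\end{lem}

\begin{proof}
As $E_0=1$, assume $w\geq1$. Count the pairs $(x,D)$ with $D\geq(x)_\infty$
and apply Riemann--Roch:
\[
Z_C(u)E_w(u)=\sum_{D\geq0}|H^0(C,\cO_C(D))|^w\,u^{\deg D}
=q^{w(1-g)}Z_C(q^wu)+\text{a polynomial}.
\]
For $|u|<q^{1-\rho}$, the function $Z_C(u)$ has no zero, and $Z_C(q^wu)$ has
no pole except a simple one at $q^{-\rho}$ when $w=\rho-1$.
\end{proof}

\section{The case of heights determined by principal parts}\label{s:crit}

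We keep the notation above. Suppose given functions $h_v:P_v\to\bN$ with
$h_v(0)=0$, and put
\[
h(x)=\sum_vh_v(x)\deg v,\qquad Z_V(t)=\sum_{x\in V(K)}t^{h(x)}.
\]
Let $\rho_0,\dots,\rho_n$ be positive integers, let $\rho$ be the largest of
them, and let $\mathcal D$ be the disc $|t|<q^{-1+1/(4\rho)}$.

\begin{thm}\label{thm:crit}
Suppose that there are subgroups $A_0=A,A_1,\dots,A_n$ of $A$ and sets
$S_{i,v}\subset P_v$ of cardinality $Q^{\rho_i-1}$ such that:
\begin{enumerate}
\item[(a)] $S_{i,v}$ is equidistributed in $A_i$ for all but finitely many $v$;
\item[(b)] uniformly in $v$ and in $t\in\mathcal D$,
\[
\sum_{x\in P_v}\Bigl|T^{h_v(x)}-\one_{\{0\}}(x)
-\sum_{i=0}^nT^{\rho_i}\one_{S_{i,v}}(x)\Bigr|=O(Q^{-3/2}).
\]
\end{enumerate}
Then $Z_V$ converges absolutely for $|t|<q^{-1}$, and $\Delta Z_V$ extends
holomorphically to $\mathcal D$. Its value at $q^{-1}$ is
\[
\lambda^{n+1}q^{(1-g)\dim V}\prod_v(1-Q^{-1})^{n+1}\omega_v,
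\qquad\text{where}\quad\omega_v=\sum_{x\in P_v}Q^{-h_v(x)}.
\]
\end{thm}

\begin{proof}
We work in the commutative algebra $\bC[A]$, with basis $([a])_{a\in A}$ and
the $\ell^1$ norm. Put
\[
\Phi_v(t)=\sum_{x\in P_v}T^{h_v(x)}[c(x)],\qquad
e_i=\frac1{|A_i|}\sum_{a\in A_i}[a],\qquad u_i=q^{\rho_i-1}t^{\rho_i}.
\]
For $|t|<q^{-1}$ we have $|u_i|<q^{-1}$, so (b) gives
$\sum_v\sum_{x\neq0}|T|^{h_v(x)}<\infty$. We may therefore expand
$\Phi=\prod_v\Phi_v$ as a sum over $\bigoplus_vP_v$. By \eqref{eq:ML},
\begin{equation}\label{eq:coef}
Z_V(t)=q^{\dim V}\cdot\bigl(\text{coefficient of $[0]$ in }\Phi(t)\bigr).
\end{equation}

On $\mathcal D$ we have $|u_i|^{\deg v}\leq Q^{-3/4}$, and (a) and (b) give
\[
\Phi_v(t)=1+\sum_iu_i^{\deg v}e_i+O(Q^{-3/2}),
\]
the finitely many exceptions in (a) being absorbed by the constant. Hence the
factor at $v$ of
\[
\Psi(t)=\prod_v\Bigl(\Phi_v(t)\prod_i\bigl(1-u_i^{\deg v}e_i\bigr)\Bigr)
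\]
is $1+O(Q^{-3/2})$, and $\Psi$ is holomorphic on $\mathcal D$. Since $e_i$ is
idempotent, $\prod_v(1-u_i^{\deg v}e_i)^{-1}=1-e_i+Z_C(u_i)e_i$ for
$|t|<q^{-1}$. As $qu_i=(qt)^{\rho_i}$, we obtain
\[
\Delta(t)\Phi(t)=\Psi(t)\prod_{i=0}^n(1-qu_i)\bigl(1-e_i+Z_C(u_i)e_i\bigr).
\]
The right side is holomorphic on $\mathcal D$, and equals
$\lambda^{n+1}\Psi(q^{-1})\,e_0\cdots e_n$ at $t=q^{-1}$. Now $[a]e_0=e_0$ for
every $a\in A$. So in the other factors of this product we may replace each
$[a]$ by $1$, which turns $e_i$ into $1$ and $\Phi_v(q^{-1})$ into $\omega_v$.
The value is thus
\[
\lambda^{n+1}\Bigl(\prod_v(1-Q^{-1})^{n+1}\omega_v\Bigr)e_0 .
\]
The coefficient of $[0]$ in $e_0$ is $q^{-g\dim V}$, and \eqref{eq:coef}
finishes the proof.
\end{proof}

\section{The family of intrinsic quadrics and proof of the main result}
\label{s:quad}

\subsection{The varieties $X_n$}\label{ss:geom}

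We recall the definition from \cite[\S3]{Bou11}. Let $n\geq3$ and let
$\tau_1,\dots,\tau_n$ be a basis of $\bZ^n$. Put $\sigma_0=-\sum\tau_i$ and
$\sigma_i=\sigma_0+\tau_i$. Let $\Sigma_n$ be the fan with maximal cones
\begin{gather*}
\langle\tau_1,\dots,\tau_n\rangle,\qquad
\Gamma_i=\langle\sigma_j:0\leq j\leq n,\ j\neq i\rangle,\\
\Gamma_{i,l}=\langle\sigma_j,\tau_{j'}:
1\leq j\leq l\leq j'\leq n,\ j\neq i,\ j'\neq i\rangle,
\end{gather*}
where $i,l\in\{1,\dots,n\}$ and $l\neq i$. Its toric variety has Cox
coordinates $s_i$ and $t_i$, attached to $\sigma_i$ and $\tau_i$. In it, $X_n$
is the hypersurface $\sum_{i=1}^ns_it_i=0$. Let $F_i\subset X_n$ be the
divisor of $s_i$, and let $U\subset X_n$ be the open set where no $s_i$ or
$t_i$ vanishes. Finally put
\[
V=V_0=\{x\in k^n:x_1+\dots+x_n=0\},\qquad V_i=V\cap\{x_i=0\}\quad(1\leq i\leq n).
\]

\begin{prop}\label{prop:geom}
The variety $X_n$ is smooth and projective. The functions
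$x_i=s_it_i/(s_0\cdots s_n)$ identify $X_n\setminus\bigcup F_i$ with the
affine space $V$, and $U$ with $V\setminus\bigcup_{i\geq1}V_i$. The divisors
$F_0,\dots,F_n$ form a basis of $\Pic(X_n)$ and generate the effective cone.
Moreover $-K_{X_n}=nF_0+(n-1)(F_1+\dots+F_n)$, and
\begin{equation}\label{eq:points}
\frac{|X_n(\kappa_v)|}{Q^{n-1}}
=1+\frac{1-Q^{1-n}}{Q-1}+n\,\frac{1-Q^{2-n}}{Q-1}.
\end{equation}
\end{prop}

\begin{proof}
Start from the fan of $\bP^n$, with rays $\sigma_0,\tau_1,\dots,\tau_n$, and
make the star subdivisions at $\sigma_1,\dots,\sigma_n$ in this order. Inside
the maximal cone that omits $\tau_i$, step $l\neq i$ splits off
$\Gamma_{i,l}$, and $\Gamma_i$ remains at the end. So the result is
$\Sigma_n$. The corresponding morphism to $\bP^n$ is
\[
(z_0:z_1:\dots:z_n)=(s_0\cdots s_n:s_1t_1:\dots:s_nt_n),
\]
and $X_n$ is the preimage of the hyperplane
$\bP(k\oplus V)=\{z_1+\dots+z_n=0\}$.

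Step $l$ blows up the divisor $z_l=0$ of the strict transform of $\{z_0=0\}$,
so this strict transform stays isomorphic to $\bP^{n-1}$. The preimage of
$\bP(k\oplus V)$ meets the centre transversally along $\bP(V_l)$. Hence $X_n$
is obtained from $\bP(k\oplus V)$ by blowing up in turn
$\bP(V_1),\dots,\bP(V_n)$, each taken in the strict transform of the
hyperplane at infinity $\bP(V)$. No centre lies in an earlier exceptional
divisor. The exceptional divisors are $F_1,\dots,F_n$, and $\bP(V)$ pulls back
to $L=F_0+\dots+F_n$.

This gives the first two assertions, the basis of $\Pic(X_n)$, and
$-K_{X_n}=nL-\sum_{i\geq1}F_i$. It also gives
$|X_n(\kappa_v)|=|\bP^{n-1}(\kappa_v)|+nQ\,|\bP^{n-3}(\kappa_v)|$, which is
\eqref{eq:points}. Finally, for $0\leq i\leq n$, the closure of a general
affine line (over $\bar k$) with direction in $V_i$ has intersection number
$\delta_{ij}$ with $F_j$. Such lines cover a dense subset of $X_n$, so the
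coordinates of an effective class are nonnegative.
\end{proof}

\subsection{The anticanonical height}

For $x\in V(K_v)$, let $m(x)=\max(0,-v(x_1),\dots,-v(x_n))$ be the order of
its pole, and put
\[
h_v(x)=\max\bigl((n-1)\,m(x),\ -v(x_1\cdots x_n)\bigr).
\]

\begin{lem}\label{lem:height}
The function $h_v$ factors through $P_v$. The morphism $C\to X_n$ given by
$x\in V(K)$ has anticanonical degree $h(x)=\sum_vh_v(x)\deg v$.
\end{lem}

\begin{proof}
Adding an element of $V(\cO_v)$ to $x$ preserves $m(x)$ and changes
$x_1\cdots x_n$ by terms of valuation at least $-(n-1)m(x)$. This proves the
first claim.

As $-K_{X_n}=F_0+(n-1)L$, the monomials $s_0z_j^{n-1}$ ($0\leq j\leq n$) and
$t_1\cdots t_n$ are anticanonical sections. Their ratios to $s_0z_0^{n-1}$ are
$1,x_1^{n-1},\dots,x_n^{n-1}$ and $x_1\cdots x_n$. They have no common zero.
Indeed the $z_j$ have none, and no $t_i$ vanishes at a point of $F_0$, because
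no cone contains both $\sigma_0$ and $\tau_i$. The anticanonical degree is
therefore the degree of the supremum of the polar divisors of these ratios on
$C$, which is $h(x)$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $n\geq3$. The function
\[
\bigl(1-(qt)^n\bigr)\bigl(1-(qt)^{n-1}\bigr)^n\,Z_U(t)
\]
is holomorphic for $|t|<q^{-1+1/(4n)}$ and takes the value $\gamma(X_n)$ at
$q^{-1}$. In particular, \eqref{eq:manin} holds for $U\subset X_n$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:crit} with $\rho_0=n$, $\rho_1=\dots=\rho_n=n-1$ and
$S_{i,v}=S_v(V_i)$. Hypothesis (a) is Lemma~\ref{lem:RR}.

\smallskip
\emph{The local factor.}
Give $V(\cO_v)$ its Haar measure of mass $1$. Let
$\Omega=V(\cO_v)\setminus\pi V(\cO_v)$ and $a(\xi)=v(\xi_1\cdots\xi_n)$. The
principal parts with a pole of order $m\geq1$ are the $\pi^{-m}\xi$ with
$\xi\in\Omega$ taken modulo $\pi^m$. Each such residue class has measure
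$Q^{-m(n-1)}$, and $h_v(\pi^{-m}\xi)=nm-\min(m,a(\xi))$. Hence
\begin{equation}\label{eq:bm}
b_m:=\sum_{x\in P_v,\ m(x)=m}Q^{-h_v(x)}
=\int_\Omega Q^{\min(m,a(\xi))-m}\,d\xi .
\end{equation}
For an integer $a\geq0$ we have $\sum_{m\geq1}Q^{\min(m,a)-m}=a+1/(Q-1)$. The
set $\Omega$ has measure $1-Q^{1-n}$. For $j\geq1$, its subset
$v(\xi_i)\geq j$ has measure $Q^{-j}(1-Q^{2-n})$. Therefore
\[
\omega_v=1+\int_\Omega\Bigl(\frac1{Q-1}+\sum_{i=1}^nv(\xi_i)\Bigr)d\xi
=1+\frac{1-Q^{1-n}}{Q-1}+n\,\frac{1-Q^{2-n}}{Q-1}.
\]
By \eqref{eq:points}, this is $|X_n(\kappa_v)|/Q^{n-1}$.

\smallskip
\emph{Hypothesis} (b) \emph{for poles of order at least $2$.}
At each point of $\Omega$ some $\xi_j$ is a unit, and then
$\min(m,a(\xi))\leq\sum_{i\neq j}\min(m,v(\xi_i))$. The $\xi_i$ with $i\neq j$
are coordinates on $V(\cO_v)$, and
$\int_{\cO_v}Q^{\min(m,v(\eta))}d\eta\leq m+1$. So \eqref{eq:bm} gives
$b_m\leq n(m+1)^{n-1}Q^{-m}$. Since $h_v(x)\leq n\,m(x)$, for
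$t\in\mathcal D$ we get
\[
\sum_{m(x)\geq2}|T|^{h_v(x)}\leq\sum_{m\geq2}Q^{m/4}\,b_m=O(Q^{-3/2}).
\]

\smallskip
\emph{Hypothesis} (b) \emph{for the other terms.}
These are indexed by $x=\pi^{-1}\xi$ with $\xi\in V(\kappa_v)$. If no
coordinate of $\xi$ vanishes, then $h_v(x)=n$ and the term is $0$. If exactly
one vanishes, then $h_v(x)=n-1$ and the term is $|T|^n$. Otherwise, including
when $\xi=0$, it is at most $(n+1)|T|^{n-1}$. The total is
\[
O\bigl(Q^{n-2}|T|^n+Q^{n-3}|T|^{n-1}\bigr)=O(Q^{-7/4}).
\]

\smallskip
\emph{Conclusion.}
By Theorem~\ref{thm:crit}, $\Delta Z_V$ is holomorphic on $\mathcal D$ and
equals $\gamma(X_n)$ at $q^{-1}$. On the hyperplanes $V_1,\dots,V_n$ we have
$h(x)=(n-1)\deg(x)_\infty$. So, by inclusion--exclusion, $Z_V-Z_U$ is a linear
combination of the series $E_w(t^{n-1})$ with $w\leq n-2$. By
Lemma~\ref{lem:affine}, $\Delta\cdot(Z_V-Z_U)$ is holomorphic on $\mathcal D$
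and vanishes at $q^{-1}$. This proves the first assertion, and
Lemma~\ref{lem:cauchy} gives the second.
\end{proof}

\section{Application to the sextic del Pezzo surface of type $A_2$}\label{s:dP}

\subsection{The height}

Let $X$ be the surface of Theorem~\ref{thm:dP}. It is obtained from $\bP^2$ by
three blow-ups at rational points, so $|X(\kappa_v)|=Q^2+4Q+1$, and $-K_X$ is
generated by its sections. By \cite{Der06}, its Cox ring is
\[
k[s_0,\dots,s_3,t_1,t_2,t_3]/(s_1t_1^2+s_2t_2+s_3t_3).
\]
The divisors $F_i$ of the $s_i$ form a basis of $\Pic(X)$. In it,
$t_1,t_2,t_3$ have degrees $(1,0,1,1)$, $(2,1,1,2)$, $(2,1,2,1)$, and
$-K_X=(4,2,3,3)$. Thus the $F_i$ generate the effective cone. Setting $s_i=1$
and $(t_1,t_2,t_3)=(x,y,z)$ identifies their complement with the plane $V$
with coordinates $(x,y)$, where $z=-x^2-y$. We prove \eqref{eq:manin} for
$U=\{xyz\neq0\}$.

The anticanonical monomials become $1,x,x^2,x^3,y,z,xy,xz,yz$. Let $h_v$ be
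the largest of their pole orders. Their $\cO_v$-span is stable under
translation by $V(\cO_v)$, so $h_v$ factors through $P_v$. As $y$ and $z$ are
the roots of $Y^2+x^2Y+yz$, they have absolute value at most
$\max(|x|_v^2,|yz|_v^{1/2})$. It follows that
\[
h_v(x,y)=\max\bigl(0,-3v(x),-v(yz)\bigr).
\]

\subsection{Verification of the hypotheses}

Fix representatives $x$ of $K_v/\cO_v$. Let $a\geq0$ be the pole order of $x$,
and let $b\geq0$ be the smaller of the pole orders of $y$ and $z$. Put
$\theta=1-Q^{-1}$. For fixed $x$, the nonzero principal parts $(x,y)$ are as
follows.
\[
\begin{array}{c|cccc}
 & b>2a & b=2a>0 & a<b<2a & b\leq a,\ a>0\\ \hline
\text{number of }y & \theta Q^b & (1-2Q^{-1})Q^{2a} & 2\theta Q^b
 & 2Q^a\text{ in all}\\
h_v & 2b & 4a & 2a+b & 3a
\end{array}
\]
So the sum of $Q^{-h_v}$ over all $y$ is $Q^{-2a}(1+Q^{-1}+2a\theta)$. There
is one $x$ with $a=0$, and there are $\theta Q^a$ for each $a\geq1$. Hence
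\[
\omega_v=(1+Q^{-1})^2+2Q^{-1}=|X(\kappa_v)|/Q^2 .
\]

Omitting the index $v$, define subsets of $P_v$ by
\begin{gather*}
S_0=\{v(x)\geq-1,\ v(y)\geq-2\},\qquad S_2=\{v(x),v(y)\geq-1\},\\
S_3=\{v(x),v(z)\geq-1\},\qquad S_1=S_2\cap S_3=S_v(0\oplus k).
\end{gather*}
The sets $S_0,\dots,S_3$ have $Q^3,Q,Q^2,Q^2$ elements. Let
$\deg v\geq2g-1$. By Lemma~\ref{lem:RR}, the groups $S_0$ and $S_2$ are
equidistributed in $A$, and $S_1$ in $0\oplus H^1(C,\cO_C)$. The set $S_3$
consists of one coset of $S_1$ above each $x\in\pi^{-1}\cO_v/\cO_v$, so it too
is equidistributed in $A$. This proves (a).

For (b), put $m=\max(a,b-a)$. By the table, $h_v\leq4m$, and the sum of
$Q^{-h_v}$ over the principal parts with given $m$ is at most
$(3m+1)Q^{-m}$. Outside $S_0$ we have $m\geq2$, so these terms contribute at
most $\sum_{m\geq2}(3m+1)Q^{-3m/4}=O(Q^{-3/2})$. The terms of (b) vanish on
$S_0\setminus(S_2\cup S_3)$ and equal $|T|^4$ on
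$(S_2\cup S_3)\setminus S_1$. They are $O(|T|^3)$ on $S_1\setminus\{0\}$ and
$O(|T|^2)$ at $0$. So $S_0$ contributes $O(Q^{-7/4})$, and (b) holds.

Finally, the curves $x=0$, $y=0$ and $z=0$ give
$Z_V-Z_U=E_1(t^2)+2E_1(t^3)-2$. Theorem~\ref{thm:dP} now follows from
Theorem~\ref{thm:crit} and Lemmas~\ref{lem:affine} and~\ref{lem:cauchy}.
\qed

\begin{thebibliography}{BHM99}

\bibitem[Alf25]{Alf25}
A.~Alfaraj, \emph{Manin's conjecture for equivariant compactifications of
forms of $\mathbb G_a^n$}, arXiv:2505.04562.

\bibitem[Bou09]{Bou09}
D.~Bourqui, \emph{Comptage de courbes sur le plan projectif \'eclat\'e en
trois points align\'es}, Ann. Inst. Fourier \textbf{59} (2009), 1847--1895.

\bibitem[Bou11]{Bou11}
D.~Bourqui, \emph{La conjecture de Manin g\'eom\'etrique pour une famille de
quadriques intrins\`eques}, Manuscripta Math. \textbf{135} (2011);
arXiv:1001.3929.

\bibitem[BHM99]{BHM99}
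C.~P. Boyer, J.~C. Hurtubise and R.~J. Milgram, \emph{Stability theorems for
spaces of rational curves}, arXiv:math/9903099.

\bibitem[CT00]{CT00}
A.~Chambert-Loir and Yu.~Tschinkel, \emph{Points of bounded height on
equivariant compactifications of vector groups, I}, Compositio Math.
\textbf{124} (2000), 65--93.

\bibitem[CT02]{CT02}
A.~Chambert-Loir and Yu.~Tschinkel, \emph{On the distribution of points of
bounded height on equivariant compactifications of vector groups}, Invent.
Math. \textbf{148} (2002), 421--452.

\bibitem[Der06]{Der06}
U.~Derenthal, \emph{Singular Del Pezzo surfaces whose universal torsors are
hypersurfaces}, arXiv:math/0604194.

\bibitem[Fai21]{Fai21}
L.~Faisant, \emph{Geometric Batyrev--Manin--Peyre for equivariant
compactifications of additive groups}, arXiv:2106.11898.

\bibitem[Ros02]{Ros02}
M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in
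Mathematics 210, Springer, 2002.

\bibitem[TTT26]{TTT26}
R.~Takloo-Bighash, S.~Tanimoto and Yu.~Tschinkel, \emph{Manin's conjecture for
equivariant compactifications of algebraic groups and homogeneous spaces},
arXiv:2612.37749.

\end{thebibliography}

\end{document}
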